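\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}

\title{Stability of periodic and solitary waves in a highly dispersive cubic-quintic medium with arbitrary self-frequency shift and self-steepening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous stability analysis of the exact bright waves of the cubic-quintic nonlinear Schr\"odinger equation with dispersion up to fourth order, self-frequency shift and self-steepening. In general this equation lacks the Hamiltonian structure on which the usual stability criteria depend. We reduce its linearization at the bright soliton exactly to a constant-coefficient problem with an explicit localized perturbation. For any self-frequency shift and self-steepening coefficients, we prove that a sufficiently broad soliton is spectrally stable if the second-order dispersion satisfies one explicit inequality. In the same regime the periodic dn- and cn-waves are unstable. In the Hamiltonian case we find, at arbitrary width, the threshold separating orbitally stable from unstable nonresonant solitons, and we prove that strong self-steepening removes the instability.
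\end{abstract}
\maketitle

\section{Introduction}

Femtosecond pulses in an optical fiber are affected by several processes that the cubic nonlinear Schr\"odinger (NLS) equation omits. These include higher-order dispersion, quintic nonlinearity, self-steepening and self-frequency shift. Kruglov and Triki \cite{KT} found exact periodic and solitary waves of a higher-order NLS (HNLS) equation containing all of these effects, extending their work on the equation without the last two \cite{TK}. They simulated three waves with added noise and concluded that all of their solutions are stable.

Rigorous results for fourth-order dispersion rely on a Hamiltonian structure. Natali and Pastor \cite{NP} proved orbital stability of the exact soliton of the cubic equation, and Bonheure \emph{et al.} \cite{BCSN} treated constrained minimizers. Borluk, Muslu and Natali \cite{BMN} studied the exact solitons for a general power, evaluating the stability criterion numerically. These works have no derivative nonlinearity. Yang \cite{Y} and Pelinovsky and Yang \cite{PY} studied embedded solitons with such nonlinearities, for third-order dispersion, by asymptotic and numerical methods. We know of no stability proof for the model of Ref.~\cite{KT}. Its derivative terms generally destroy the conservation of the Hamiltonian and of the momentum. Neither the Vakhitov--Kolokolov criterion nor an eigenvalue count then applies, and unstable modes might emerge anywhere along the continuous spectrum.

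Our main result, Theorem 2, excludes all such modes for broad solitons, with no relation imposed between self-frequency shift and self-steepening. Theorems 1 and 3 show that the general stability claim of Ref.~\cite{KT} is false for periodic waves and for solitons, and Theorem 3 gives the threshold of nonlinear stability in the Hamiltonian case. The proofs build on two known ideas. One is the conjugation of the linearized NLS operator by first-order factors, due to Chang, Gustafson, Nakanishi and Tsai \cite{CGNT} and developed by Martel \cite{Martel}. We extend it to the full fourth-order operator. The other is Simon's separation of a rank-one singular part from a one-dimensional resolvent \cite{Simon}. Kapitula and Sandstede \cite{KS} treated eigenvalues near the band edge of perturbed NLS solitons by a related Evans function method.

Section II puts the equation in dimensionless form and derives the reduced linear system. Section III contains the theorems and their proofs, first for periodic and then for solitary waves. Section IV states what remains open.

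\section{Generalized HNLS equation and its linearization}

The equation of Ref.~\cite{KT} is
\begin{equation}
i\psi_z=\alpha\psi_{\tau\tau}+i\sigma\psi_{\tau\tau\tau}-\epsilon\psi_{\tau\tau\tau\tau}-\gamma|\psi|^2\psi+\mu|\psi|^4\psi-i\rho\psi(|\psi|^2)_\tau-i\nu(|\psi|^2\psi)_\tau ,\label{eq}
\end{equation}
with real coefficients and $\epsilon\mu>0$. Here $\rho$ measures self-frequency shift and $\nu$ self-steepening. The bright waves are specified by
\begin{equation}
c=-\frac12\sqrt{\frac{\mu}{6\epsilon}},\quad \sigma+4\epsilon\delta=\frac{2\rho+3\nu}{6c},\quad n_0=\alpha+3\sigma\delta+6\epsilon\delta^2,\quad b=\frac{2cn_0-\gamma-\nu\delta}{20\epsilon c}.\label{par}
\end{equation}
Their profiles $U$ solve $U'^2=-a_0+\beta U^2-U^4$, and their inverse width $w>0$ satisfies $b=\beta w^2$. There are three families:
\[
\begin{array}{lll}
U=\operatorname{dn}(x,k), & \beta=2-k^2, & a_0=1-k^2,\\
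U=k\operatorname{cn}(x,k), & \beta=2k^2-1, & a_0=k^2(k^2-1),\\
U=\sech x, & \beta=1, & a_0=0.
\end{array}
\]
They are the waves in Eqs.~(30), (35) and (48) of Ref.~\cite{KT}. Define
\begin{equation}
n=\frac{n_0}{\epsilon w^2},\qquad \chi=\frac{2\rho+3\nu}{6c\epsilon w},\qquad \eta=-\frac{2(\rho+\nu)}{c\epsilon w},\qquad \Omega=n\beta-\beta^2-12a_0 .
\end{equation}
We substitute $\psi=w|c|^{-1/2}\phi(t,x)e^{i(\kappa z-\delta\tau)}$, where $x=w(\tau-qz)$, $t=-\epsilon w^4z$, and
\[
q=2\alpha\delta+3\sigma\delta^2+4\epsilon\delta^3-b(\sigma+4\epsilon\delta),\qquad \kappa=\alpha\delta^2+\sigma\delta^3+\epsilon\delta^4-\epsilon w^4\Omega .
\]
With $J=\operatorname{Im}(\bar\phi\phi_x)$ we have $\phi(|\phi|^2)_x=2|\phi|^2\phi_x-2iJ\phi$, and Eq.~(\ref{eq}) becomes
\begin{equation}
i\phi_t=\phi_{xxxx}-n\phi_{xx}+\Omega\phi+(20\beta-2n)|\phi|^2\phi-24|\phi|^4\phi-i\chi(\phi_{xxx}-\beta\phi_x+6|\phi|^2\phi_x)+\eta J\phi .\label{norm}
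\end{equation}
The wave is the stationary solution $\phi=U$. The last term is the non-Hamiltonian one, and it vanishes only for $\rho=-\nu$.

Put $\phi=U+f_1+if_2$ and write the linearized equation as $f_t=\mathcal Af$ for $f=(f_1,f_2)$. The wave is \emph{spectrally stable} if the $L^2$ spectrum of $\mathcal A$ is purely imaginary. The operator $\mathcal A$ is real, and Eq.~(\ref{norm}) is invariant under $\phi(t,x)\mapsto\bar\phi(-t,-x)$. Eigenvalues therefore occur in sets $\{\pm\lambda,\pm\bar\lambda\}$, and the direction of $t$ is immaterial.

For the rest of this section we consider the soliton. We use the notation
\[
S=\sech x,\quad T=\tanh x,\quad N=n-1,\quad A=\partial+T,\quad A^*=-\partial+T,\quad M=AA^*=1-\partial^2,\quad K=M-6S^2,
\]
and $\langle f,g\rangle=\int\bar fg\,dx$. In operator products, $\partial=\partial_x$ acts on everything to its right. The linearization is
\begin{align}
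f_{1t}&=L_-f_2+\chi\partial Kf_1, & L_-&=M(N-\partial^2)+(18-2N)S^2-24S^4,\label{lin1}\\
f_{2t}&=-L_+f_1+\chi K\partial f_2-\eta S^2Af_2, & L_+&=M(N-\partial^2)+(54-6N)S^2-120S^4.\label{lin2}
\end{align}
Thus $\mathcal A$ is a skew-adjoint operator of order four plus a first-order operator with decaying coefficients. Its spectrum off the imaginary axis consists of isolated eigenvalues of finite multiplicity, and its eigenfunctions lie in every Sobolev space $H^s$.

Introduce $B=N-\partial^2+4S^2$ and
\begin{equation}
\mathcal L_\pm=M(N-\partial^2)+W_\pm,\qquad W_+=-10S(\partial^2+2S^2)S,\qquad W_-=-6S\partial^2S .
\end{equation}
The reduction rests on four identities:
\begin{equation}
L_-=A^*BA,\qquad ABA^*=\mathcal L_-,\qquad AL_+A^*=A^*\mathcal L_+A,\qquad \partial KA^*=(A^*)^2\partial A.\label{id}
\end{equation}
They are checked by expansion, using $S'=-ST$ and $T'=S^2=1-T^2$. The first two follow from $S\partial^2S=\partial S^2\partial+S^2-2S^4$ and
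\begin{align*}
-A^*\partial^2A&=\partial^4-\partial^2+4\partial S^2\partial+6S^2-8S^4, & A^*S^2A&=-\partial S^2\partial+3S^2-4S^4,\\
-A\partial^2A^*&=\partial^4-\partial^2-2\partial S^2\partial-2S^2+4S^4, & AS^2A^*&=-\partial S^2\partial-S^2+2S^4 .
\end{align*}
Both sides of the third identity equal
\[
N(M^2+4\partial S^2\partial+4S^2-8S^4)-\partial^2M^2+4\partial^2S^2\partial^2-\partial(44S^2-96S^4)\partial-48S^2+384S^4-384S^6 .
\]
The coefficient of $N$ here is the mirror identity $AKA^*=A^*MA$ of Ref.~\cite{CGNT}. Both sides of the fourth identity equal
\[
\partial^4-T\partial^3+(3S^2-1)\partial^2+(1-12S^2)T\partial+9S^2-12S^4 .
\]

Since $AA^*=M$ is invertible and $\ker A$ is spanned by $S$, the operator $A^*$ is injective and $A^*M^{-1}A$ is the orthogonal projector onto $S^\perp$. Equation (\ref{lin1}) conserves $\langle S,f_1\rangle$, because $L_-S=0$ and $KS'=0$. This quantity therefore vanishes for every eigenfunction with $\lambda\ne0$. For $f_1\perp S$ we define new variables $(h_1,h_2,p)$ by
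\begin{equation}
f_1=A^*y,\qquad h_1=Ay,\qquad g:=Af_2=A^*h_2+pS .\label{var}
\end{equation}
Explicitly, $h_1=AM^{-1}Af_1$, $h_2=M^{-1}A^2f_2$ and $p=-\langle S',f_2\rangle$. This linear map is onto. Its kernel is spanned by the symmetry modes $(S',0)$ and $(0,S)$, which $\mathcal A$ annihilates.

By Eq.~(\ref{id}) and the adjoint $AK\partial=A^*\partial A^2$ of its last identity, Eqs.~(\ref{lin1}) and (\ref{lin2}) become
\[
y_t=Bg+\chi A^*\partial h_1,\qquad g_t=A^*(-\mathcal L_+h_1+\chi\partial Ag)-\eta AS^2g .
\]
Apply $A$ to the first equation, and apply $M^{-1}A$ and $\frac12\langle S,\cdot\rangle$ to the second. Since $Ag=Mh_2$, $ABS=-12S^3T$ and $A^*S=2ST$, we obtain the exact reduced system
\begin{equation}
\begin{aligned}
h_{1t}&=\mathcal L_-h_2+\chi M\partial h_1-12pS^3T,\\
h_{2t}&=-\mathcal L_+h_1+\chi M\partial h_2-\eta Z(A^*h_2+pS),\\
p_t&=-\eta\langle S^3T,A^*h_2\rangle ,
\end{aligned}\label{red}
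\end{equation}
where
\begin{equation}
Z=M^{-1}A^2S^2=\bigl[-1+2M^{-1}(\partial T+T^2)\bigr]S^2 .\label{Z}
\end{equation}
This system has the same nonzero eigenvalues as $\mathcal A$. One direction follows from the description of the kernel. Conversely, a preimage $f$ of a reduced eigenvector satisfies $(\mathcal A-\lambda)f=f_0$ with $f_0$ a symmetry mode, and then $f+f_0/\lambda$ is an eigenfunction.

The advantage of Eq.~(\ref{red}) is that the large parameters $n$ and $\chi$ occur only in its constant-coefficient part. On $h_1+ih_2$ this part acts as $-iP(D)$, where $D=-i\partial$ and
\begin{equation}
P(\omega)=(\omega^2+1)(\omega^2-\chi\omega+N).
\end{equation}

\section{Results and discussion}

Fix $0<r<32/9$. Theorems 1 and 2 concern the regime
\begin{equation}
n>0,\qquad \chi^2\le rn,\qquad \vartheta:=n^{-1/2}+|\eta|/n\le\vartheta_0 .\label{reg}
\end{equation}
In the original coefficients,
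\[
\frac{\chi^2}{n}=\frac{2(2\rho+3\nu)^2}{3\mu n_0},\qquad \vartheta=w\left(\sqrt{\frac{\epsilon}{n_0}}+\frac{2|\rho+\nu|}{|cn_0|}\right).
\]
Hence, for \emph{any} $\rho$ and $\nu$, the conditions (\ref{reg}) hold for some $r$ and all small $w$ as soon as
\begin{equation}
\mu n_0>\tfrac{3}{16}(2\rho+3\nu)^2 .\label{phys}
\end{equation}
By Eq.~(\ref{par}), $w$ can be varied through $\gamma$ without changing $c$, $\delta$ or $n_0$. For small $w$, inequality (\ref{phys}) means that $P$ has only one stationary point, so that no second frequency has the group velocity of the pulse.

\subsection{Periodic wave solutions}

\noindent\textbf{Theorem 1.} \emph{For each $0<k<1$ there is $\vartheta_0=\vartheta_0(r,k)>0$ such that the dn- and cn-waves of modulus $k$ are spectrally unstable in the regime (\ref{reg}).}

\emph{Proof.} Let $\mathcal A_0$ be the linearization of $i\phi_t=-\phi_{xx}+\beta\phi-2|\phi|^2\phi$ at $U$. For both waves and every $k$, $\mathcal A_0$ has an eigenvalue $\lambda_0$ with $\operatorname{Re}\lambda_0>0$ on functions whose period is a suitable multiple of the period of $U$ \cite[Sec.~5]{GLT}. We work in that periodic space.

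With $\mathcal J(f_1,f_2)=(f_2,-f_1)$, write
\[
\mathcal A/n=\mathcal C+\mathcal V,\qquad \mathcal C=\mathcal J(\partial^4/n-\partial^2)-(\chi/n)\partial^3,\qquad \mathcal A_0=\mathcal C_0+\mathcal V_0,\qquad \mathcal C_0=-\mathcal J\partial^2 .
\]
By Eq.~(\ref{norm}), $\mathcal V-\mathcal V_0$ is a first-order operator with coefficients $O(\vartheta)$. At frequency $\omega$ the eigenvalues of $\mathcal C$ are imaginary, with modulus
\[
\omega^2+\omega^4/n\pm\chi\omega^3/n\ge(1-\sqrt r/2)\,\omega^2 ,
\]
and they tend to those of $\mathcal C_0$ as $\vartheta\to0$. Take a small circle around $\lambda_0$, in the right half-plane, that avoids the spectrum of $\mathcal A_0$. Uniformly on this circle, $(\mathcal C-\lambda)^{-1}\to(\mathcal C_0-\lambda)^{-1}$ in norm from $L^2$ to $H^1$. Therefore
\[
(\mathcal A/n-\lambda)^{-1}=(\mathcal C-\lambda)^{-1}\bigl[1+\mathcal V(\mathcal C-\lambda)^{-1}\bigr]^{-1}\longrightarrow(\mathcal A_0-\lambda)^{-1}
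\]
in norm. The Riesz projectors converge, so $\mathcal A/n$ has an eigenvalue inside the circle for small $\vartheta$. By Floquet theory it belongs to the spectrum on the line. $\square$

\subsection{Solitary wave solutions}

\noindent\textbf{1. Arbitrary self-frequency shift and self-steepening}

\medskip
\noindent\textbf{Theorem 2.} \emph{There is $\vartheta_0=\vartheta_0(r)>0$ such that the bright soliton is spectrally stable in the regime (\ref{reg}). Outside the essential spectrum, $\mathcal A$ has at most one pair of nonzero eigenvalues. In particular, under condition (\ref{phys}) there is $b_0>0$, independent of $\gamma$, such that the soliton of Eq.~(\ref{eq}) is spectrally stable whenever $0<b<b_0$.}

\medskip
The proof needs a resolvent estimate that is uniform up to the whole continuous spectrum. Below, $C$ denotes constants depending only on $r$, and $n$ is large. Let $\mathcal X$ be the weighted $L^1$ space and $\mathcal Y$ the space of $C^2$ functions with the norms
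\[
\|F\|_{\mathcal X}=\int e^{|x|/4}|F|\,dx,\qquad \|v\|_{\mathcal Y}=\sup_x e^{-|x|/4}\bigl(|v|+|v'|+n^{-1/2}|v''|\bigr).
\]
Let $E_0=P(\omega_0)$ be the minimum of $P$. We have $P'(\omega)=\omega(4\omega^2-3\chi\omega+2n)-\chi$, and the bracket is at least $(2-9r/16)n$. Hence $|\omega_0|\le Cn^{-1/2}$ and $E_0=n+O(1)$. Put $e_0=e^{i\omega_0x}$ and $\Pi F=e_0\langle e_0,F\rangle$.

\medskip
\noindent\textbf{Lemma.} \emph{For $E=E_0-n\zeta^2$ with $\operatorname{Re}\zeta>0$, there is a decomposition}
\begin{equation}
(P(D)-E)^{-1}=G_0(\zeta)\Pi+\widetilde R(\zeta),\qquad |\zeta G_0(\zeta)|\le C/n,\qquad \|\widetilde R(\zeta)\|_{\mathcal X\to\mathcal Y}\le C/n .\label{res}
\end{equation}
\emph{The scalar $\zeta G_0$ and the operator $\widetilde R$ are holomorphic. They extend holomorphically, with the same bounds, to a disc $|\zeta|\le\zeta_0$, where $\zeta_0\in(0,1/2]$ depends only on $r$.}

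\emph{Proof.} Write $P(\omega_0+\sqrt n\,s)-E_0=n^2\Phi(s)$. Then $\Phi=s^4+a_1s^3+a_2s^2$, with $a_1=-\chi/\sqrt n+O(1/n)$ and $a_2=1+O(1/n)$. Since $r<32/9$, the pair $(a_1,a_2)$ stays in a compact set on which $9a_1^2<32a_2$. As $\Phi'=s(4s^2+3a_1s+2a_2)$, there is $d>0$ such that
\begin{equation}
|\Phi'(s)|\ge|s|/C\qquad\text{for }|\operatorname{Im}s|\le d .\label{strip}
\end{equation}
The resolvent is the convolution with $n^{-3/2}e^{i\omega_0x}H(\sqrt n\,x)$, where
\[
H(\xi)=\frac1{2\pi}\int_{\mathbb R}\frac{e^{is\xi}\,ds}{\Phi(s)+m},\qquad m=\zeta^2/n\notin(-\infty,0].
\]
The function $H$ is of class $C^2$. We claim that
\begin{equation}
|H(0)|\le C|m|^{-1/2},\qquad |H'(\xi)|+|H''(\xi)|\le C .\label{H}
\end{equation}
We treat $\xi\ge0$; for $\xi\le0$ one uses the lower half-plane.

If $|m|$ exceeds a large constant, the four roots of $\Phi+m$ are simple, have modulus comparable to $|m|^{1/4}$, and satisfy $|\Phi'(s)|\ge|s|^3$. Closing the contour gives $|H^{(j)}|\le C|m|^{(j-3)/4}$ for $j=0,1,2$, which implies Eq.~(\ref{H}).

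Otherwise the roots are bounded, and each satisfies $|m|=|\Phi(s)|\le C|s|^2$. Among the five lines $\operatorname{Im}s=ld/5$, $l=1,\dots,5$, at least one is at distance $d/10$ or more from all four roots. Shift the contour to that line. There $|\Phi+m|\ge(1+|s|)^4/C$, so the line integral contributes $O(1)$ to $H$, $H'$ and $H''$. By Eq.~(\ref{strip}), each root crossed is simple and contributes at most $C|s|^{j-1}$ to $H^{(j)}$. This proves Eq.~(\ref{H}).

Set $G_0=n^{-3/2}H(0)$, and let $\widetilde R$ be the convolution with $e^{i\omega_0x}\widetilde G(x)$, where $\widetilde G(x)=n^{-3/2}[H(\sqrt n\,x)-H(0)]$. By Eq.~(\ref{H}), $|\zeta G_0|\le C/n$ and
\begin{equation}
|\widetilde G|\le C|x|/n,\qquad |\widetilde G'|\le C/n,\qquad |\widetilde G''|\le C/\sqrt n .\label{Gt}
\end{equation}
These bounds give Eq.~(\ref{res}).

For small $|\zeta|$, two roots $s_\pm=\pm i\zeta/\sqrt{na_2}+O(\zeta^2/n)$ are near zero. The other two are simple and stay away from the real axis, one on each side. All four are holomorphic in $\zeta$, and $\pm\operatorname{Im}s_\pm>0$ when $\operatorname{Re}\zeta>0$. For $\pm\xi\ge0$ we thus have
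\[
H(\xi)=\pm i\sum e^{is\xi}/\Phi'(s),
\]
where the sum is over $s_\pm$ and the distant root with $\pm\operatorname{Im}s>0$. This formula continues $H$ to the punctured disc. The simple pole of $1/\Phi'(s_\pm)$ at $\zeta=0$ cancels in $\zeta H(0)$, $H'$ and $H''$. For small $\zeta_0$ we also have $|e^{is_\pm\sqrt n\,x}|\le e^{|x|/8}$. So Eq.~(\ref{Gt}) holds on the disc with an extra factor $e^{|x|/8}$, which the weights in $\mathcal X$ and $\mathcal Y$ absorb. $\square$

\medskip
\emph{Proof of Theorem 2.} Let $\lambda=-iE\ne0$ be an eigenvalue with $E\notin(-\infty,-E_0]\cup[E_0,\infty)$. Then $\pm E$ and $\pm\bar E$ all correspond to eigenvalues, and we may assume $\operatorname{Re}E\ge0$. In terms of $v_\pm=h_1\pm ih_2$, Eq.~(\ref{red}) reads
\[
(P(D)-E)v_+=-F_+,\qquad (P(-D)+E)v_-=-F_-,\qquad Ep=-i\eta\langle S^3T,A^*h_2\rangle ,
\]
where
\[
F_\pm=W_+h_1+\eta Z(A^*h_2+pS)\pm i(W_-h_2-12pS^3T).
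\]
We abbreviate this as
\begin{equation}
\mathbf v=-\mathbf R(E)(\mathbf V\mathbf v+p\,\mathbf u),\qquad Ep=\Lambda\mathbf v ,\label{BS}
\end{equation}
where $\mathbf v=(v_+,v_-)\in\mathcal Y^2$, $(F_+,F_-)=\mathbf V\mathbf v+p\,\mathbf u$, and $\mathbf R$ is the diagonal matrix of the two resolvents.

The operators $W_\pm$ have order two and coefficients $O(S^2)$, independent of the parameters. The operators $M^{-1}$ and $M^{-1}\partial$ have kernels bounded by $e^{-|x|}/2$, so the bracket in Eq.~(\ref{Z}) is bounded on $\mathcal X$. Consequently
\begin{equation}
\|\mathbf V\|_{\mathcal Y^2\to\mathcal X^2}+\|\mathbf u\|_{\mathcal X^2}+\|\Lambda\|\le C(\sqrt n+|\eta|)=Cn\vartheta .\label{V}
\end{equation}
The Lemma, with $\chi$ replaced by $-\chi$, also applies to $P(-D)$. By Eq.~(\ref{res}), either resolvent has norm at most $C/n$ when its spectral parameter is at distance $n/3$ or more from $E_0$.

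Suppose first that $|E|\le n/2$. On this disc $\mathbf R$ is holomorphic and $\|\mathbf R\|\le C/n$. Hence $\|\mathbf R\mathbf V\|\le C\vartheta<1/2$, and $\mathbf v=-p(1+\mathbf R\mathbf V)^{-1}\mathbf R\mathbf u$. It follows that $p\ne0$ and
\[
E+\Lambda(1+\mathbf R\mathbf V)^{-1}\mathbf R\mathbf u=0 .
\]
The second term is holomorphic and has modulus at most $Cn\vartheta^2<n/2$. By Rouch\'e's theorem the equation has exactly one solution in the disc. Both $E$ and $-E$ solve it, so $E=0$, a contradiction.

Thus $|E|>n/2$, and we can eliminate $p$. The first equation in (\ref{BS}) becomes $\mathbf v=-\mathbf R\mathbf V_E\mathbf v$, where $\mathbf V_E=\mathbf V+E^{-1}\mathbf u\Lambda$ still has norm at most $Cn\vartheta$. Write $E=E_0-n\zeta^2$ with $\operatorname{Re}\zeta>0$, and put $\mathbf e=(e_0,0)$. Since $-E$ is far from $E_0$, the Lemma gives
\[
\mathbf R=G_0\,\mathbf e\langle\mathbf e,\cdot\rangle+\widetilde{\mathbf R},\qquad \|\widetilde{\mathbf R}\|\le C/n .
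\]
Therefore $\mathbf v=-G_0\langle\mathbf e,\mathbf V_E\mathbf v\rangle(1+\widetilde{\mathbf R}\mathbf V_E)^{-1}\mathbf e$. As $\mathbf v\neq0$, the scalar $\langle\mathbf e,\mathbf V_E\mathbf v\rangle$ is nonzero. Applying $\langle\mathbf e,\mathbf V_E\,\cdot\rangle$ and multiplying by $\zeta$, we find
\begin{equation}
\zeta+\zeta G_0(\zeta)\Gamma(\zeta)=0,\qquad \Gamma=\langle\mathbf e,\mathbf V_E(1+\widetilde{\mathbf R}\mathbf V_E)^{-1}\mathbf e\rangle .\label{scalar}
\end{equation}
Here $|\Gamma|\le Cn\vartheta$, so $|\zeta G_0\Gamma|\le C\vartheta$. For small $\vartheta_0$ this forces $|\zeta|<\zeta_0$.

On the disc $|\zeta|\le\zeta_0$ we have $\operatorname{Re}E>n/2$. By the Lemma, $\zeta G_0\Gamma$ is holomorphic there and again has modulus at most $C\vartheta<\zeta_0$. By Rouch\'e's theorem, Eq.~(\ref{scalar}) has exactly one solution in this disc. Since $\bar E$ also corresponds to an eigenvalue, both $\zeta$ and $\bar\zeta$ are solutions. Hence $E$ is real and unique. $\square$

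\medskip
\noindent\textbf{2. The stability threshold for $\rho=-\nu$}

\medskip
Now let $\eta=0$, with $n$ and $\chi$ of any size. Equation (\ref{norm}) conserves the power $\int|\phi|^2dx$, the momentum $\int J\,dx$, and
\[
\mathcal H=\int\Bigl\{|\phi_{xx}|^2+n|\phi_x|^2+N|\phi|^2+(10-n)|\phi|^4-8|\phi|^6+\chi\bigl[(3|\phi|^2-1)J-\operatorname{Im}(\bar\phi_x\phi_{xx})\bigr]\Bigr\}dx .
\]
The only derivative nonlinearity is a transport term with a real coefficient, so the standard energy method gives local well-posedness in $H^2$ \cite{Kato}. We call the soliton \emph{nonresonant} if $P>0$, that is, if $N>\chi^2/4$.

For real $h_1,h_2\in H^2$ and $h=h_1+ih_2$, define
\begin{equation}
Q_N(h)=\langle h,P(D)h\rangle+10\int\bigl[((Sh_1)')^2-2S^4h_1^2\bigr]dx+6\int((Sh_2)')^2dx .\label{Q}
\end{equation}
Then $Q_N(h)=Q_0(h)+N\langle h,Mh\rangle$. We set
\[
N_c(\chi)=\sup_{h\ne0}\frac{-Q_0(h)}{\langle h,Mh\rangle}.
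\]

\noindent\textbf{Theorem 3.} \emph{The function $N_c$ is even and convex, and}
\begin{equation}
\max\Bigl\{\frac{17}5,\frac{\chi^2}4\Bigr\}\le N_c(\chi)\le\frac{\chi^2}4+\frac{5\pi^2}2-20,\qquad N_c(\chi)=\frac{\chi^2}4\quad\text{for }|\chi|\ge10 .\label{bounds}
\end{equation}
\emph{(a) If $\eta=0$ and $N>N_c(\chi)$, the soliton is orbitally stable. A solution starting at a small $H^2$ distance $d_0$ from $S$ stays within $O(d_0)$ of the orbit $\{e^{i\theta}S(\cdot-x_0)\}$ for all $t$.}

\emph{(b) If $\eta=0$ and $\chi^2/4<N<N_c(\chi)$, then $\mathcal A$ has a positive eigenvalue. Spectral instability persists for all sufficiently small $|\eta|$.}

\medskip
\emph{Proof.} The function $N_c$ is a supremum of affine functions of $\chi$, and $h\mapsto\bar h$ reverses the sign of $\chi$. So $N_c$ is convex and even. Broad wave packets of frequency $\chi/2$, placed far from the origin, give $N_c\ge\chi^2/4$. For $h=S$, the integrals $\int S^4dx=4/3$ and $\int S^6dx=16/15$ give $Q_N(S)=\frac83(N-\frac{17}5)$. This proves the lower bound.

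The only negative eigenvalue of $-\partial^2-2S^2$ is $-1$, with normalized eigenfunction $S/\sqrt2$. With $\Delta=N-\chi^2/4$, Eq.~(\ref{Q}) therefore yields
\begin{equation}
Q_N(h)+5\langle S^2,h_1\rangle^2\ge\Delta\langle h,Mh\rangle .\label{rank}
\end{equation}
Let $\Theta(x)=\int_0^xS\,dx'$, so that $S=\cos\Theta$ and $S^2=A(S\Theta)$. Then
\[
\langle S^2,h_1\rangle^2\le\|S\Theta\|^2\|A^*h_1\|^2=\langle h_1,Mh_1\rangle\int_{-\pi/2}^{\pi/2}\Theta^2\cos\Theta\,d\Theta=\Bigl(\frac{\pi^2}2-4\Bigr)\langle h_1,Mh_1\rangle .
\]
Together with Eq.~(\ref{rank}), this proves the upper bound.

Next take $N=\chi^2/4$ and $v=(D-\chi/2)h$. Then $Q_N\ge\|v\|^2+6\|D(Sh)\|^2-20\|Sh\|^2$. From $(\chi/2+iT)Sh=D(Sh)-Sv$ and the Cauchy--Schwarz inequality,
\[
\tfrac14\chi^2|Sh|^2\le\tfrac76\bigl(|v|^2+6|D(Sh)|^2\bigr).
\]
Hence $Q_N\ge(3\chi^2/14-20)\|Sh\|^2$, which is nonnegative for $|\chi|\ge10$. This completes Eq.~(\ref{bounds}).

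(a) The soliton is a critical point of $\mathcal H$, and
\[
\mathcal H(S+f_1+if_2)-\mathcal H(S)=\langle f_1,L_+f_1\rangle+\langle f_2,L_-f_2\rangle+2\chi\langle f_2,\partial Kf_1\rangle+O(\|f\|_{H^2}^3).
\]
Suppose that $\langle S,f_1\rangle=\langle S',f_2\rangle=0$, so that $p=0$. By Eqs.~(\ref{id}) and (\ref{var}), the quadratic part equals
\[
\langle h_1,\mathcal L_+h_1\rangle+\langle h_2,\mathcal L_-h_2\rangle+2\chi\langle Mh_2,h_1'\rangle=Q_N(h).
\]
If also $\langle S',f_1\rangle=\langle S,f_2\rangle=0$, then $f\mapsto h$ is a bounded bijection onto $H^2$, and the $H^2$ norms of $f$ and $h$ are equivalent. For $N>N_c$ we have both $Q_N\ge(N-N_c)\|h\|_{H^1}^2$ and $Q_N\ge\frac12\|h''\|^2-C_1\|h\|_{H^1}^2$, where $C_1$ depends on $N$ and $\chi$. The quadratic part is therefore coercive in $H^2$ under these four conditions.

We finish by the Lyapunov argument of Weinstein \cite{W}. While the solution is near the orbit, choose its phase and position so that $\langle S',f_1\rangle=\langle S,f_2\rangle=0$. Conservation of power and momentum shows that $\langle S,f_1\rangle$ and $\langle S',f_2\rangle$ are $O(d_0+\|f\|_{H^2}^2)$. Conservation of $\mathcal H$ and coercivity then give $\|f\|_{H^2}^2=O(d_0^2+\|f\|_{H^2}^3)$. By continuity in $t$, the solution is global and $\|f\|_{H^2}=O(d_0)$.

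(b) For $\eta=p=0$, Eq.~(\ref{red}) is $h_t=\mathcal J\mathcal Qh$, where $\mathcal Q$ is the self-adjoint operator of the form $Q_N$ on real pairs $(h_1,h_2)$. Put $F=(S^2,0)$ and $\mathcal Q_+=\mathcal Q+5F\langle F,\cdot\rangle$. By Eq.~(\ref{rank}), $\mathcal Q_+\ge\Delta>0$. Since $\mathcal J$ is bounded and antisymmetric, $R_\lambda=(\mathcal Q_++\lambda\mathcal J)^{-1}$ exists for all real $\lambda$ and has norm at most $1/\Delta$. Consider the continuous real function
\[
\mathcal D(\lambda)=1-5\langle F,R_\lambda F\rangle .
\]
Because $N<N_c$, some $h$ has $Q_N(h)<0$. For this $h$,
\[
\langle h,\mathcal Q_+h\rangle<5\langle F,h\rangle^2\le5\langle F,R_0F\rangle\langle h,\mathcal Q_+h\rangle ,
\]
so $\mathcal D(0)<0$. On the other hand, $R_\lambda F=\lambda^{-1}(1-R_\lambda\mathcal Q_+)\mathcal J^{-1}F\to0$ as $\lambda\to\infty$, so $\mathcal D(\lambda)\to1$. Hence $\mathcal D$ has a zero $\lambda>0$. There $h=R_\lambda F$ satisfies $(\mathcal Q+\lambda\mathcal J)h=\mathcal D(\lambda)F=0$, that is, $\mathcal J\mathcal Qh=\lambda h$. By Sec.~II, $\lambda$ is an isolated eigenvalue of $\mathcal A$ of finite multiplicity. It persists under the relatively bounded perturbation $\eta S^2A$ for small $|\eta|$. $\square$

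\medskip
For example, take $\epsilon=1$, $\mu=24$, $\alpha=3$, $\gamma=14$, $\sigma=1$, $\rho=6$ and $\nu=-6$. Then $b=1$, $N=2$, $\chi=1$ and $\eta=0$. This soliton is unstable, as is the soliton for all nearby coefficients. In contrast, for $\eta=0$ and $|\chi|\ge10$ every nonresonant soliton is orbitally stable.

\section{Conclusion}

We have proved that the exact bright soliton of Eq.~(\ref{eq}) is spectrally stable for arbitrary self-frequency shift and self-steepening, provided that it is broad enough and inequality (\ref{phys}) holds. Under the same conditions the periodic waves of the same branch are unstable. For $\rho=-\nu$, the convex curve $N=N_c(\chi)$ separates orbitally stable from spectrally unstable nonresonant solitons. Its height above the resonance boundary $N=\chi^2/4$ is less than $4.68$, and is zero for $|\chi|\ge10$.

We have not computed $\vartheta_0$, so the theorems do not decide the particular examples simulated in Ref.~\cite{KT}. We have also not treated the sn-waves, the dark solitons, resonant solitons, or the borderline $N=N_c$. For $\rho\ne-\nu$ the stability proved here is spectral, and nonlinear stability remains open.

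\end{document}
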